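# $M$-ideals of operators on uniformly convex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $1<p<\infty$ we construct a uniformly convex space $Y$ with an unconditional basis such that all operators from $\ell_p$ to $Y$ and from $Y$ to $\ell_p$ are compact. This gives a separable uniformly convex $X$ for which $\mathcal L(X)$ has a nontrivial $M$-ideal other than the compact operators. We also prove that every $M$-ideal of $\mathcal L(X)$ is two-sided when $X$ is uniformly convex. These results answer two questions of Kalton and Werner. Finally, we prove their conjecture on subspaces of $L_p$ for $2\le p<\infty$.

## 1. Introduction

A closed subspace $J$ of a Banach space $E$ is an *$M$-ideal* if $E^*=J^\perp\oplus_1V$ for some subspace $V$. It is *nontrivial* if $\{0\}\ne J\ne E$. We write $\mathcal L(X)$ and $\mathcal K(X)$ for the bounded and the compact operators, and $L_p=L_p[0,1]$.

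Cho and Johnson [CJ] showed that an $M$-ideal of $\mathcal L(X)$ is a left ideal if $X$ is uniformly convex, and two-sided if $X^*$ is uniformly convex as well. Kalton and Werner [KW] excluded nontrivial $M$-ideals other than $\mathcal K(X)$ for complex $L_p$, complex $\ell_p(\ell_q^n)$, and subspaces of $\ell_p$, where $1<p,q<\infty$. They asked three questions.

1. Is there a uniformly convex $X$ such that $\mathcal L(X)$ has a nontrivial $M$-ideal other than $\mathcal K(X)$? Nonseparable Hilbert spaces are examples, so the issue is separable $X$.
2. Is every $M$-ideal of $\mathcal L(X)$ two-sided when $X$ is uniformly convex?
3. Is $\mathcal K(X)$ the only candidate when $X$ is a subspace of $L_p$?

Since then, Blecher and Phillips [BP] have shown that $M$-ideals in approximately unital $L_p$-operator algebras are ideals. Johnson and Schechtman [JS] have shown that $\mathcal K(L_p)$ is the only nontrivial closed ideal of $\mathcal L(L_p)$ with a left approximate identity.

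The following results hold for both real and complex scalars.

**Theorem A.** *Let $1<p<\infty$. There is an infinite-dimensional, uniformly convex and uniformly smooth space $Y$ with an unconditional basis such that every operator $\ell_p\to Y$ and every operator $Y\to\ell_p$ is compact. For $X=Y\oplus_p\ell_p$, the algebra $\mathcal L(X)$ has an $M$-ideal $J$ with $\mathcal K(X)\subsetneq J\subsetneq\mathcal L(X)$.*

A space with only compact operators to and from $\ell_2$ was found by Bourgain, and Puglisi [P] proved that certain Bourgain–Delbaen spaces have this property. Those are $\mathcal L_\infty$-spaces. I know of no earlier reflexive example.

**Theorem B.** *Let $X$ be uniformly convex or uniformly smooth, and let $\mathcal A\subset\mathcal L(X)$ be a closed subalgebra containing the identity. Every $M$-ideal $J$ of $\mathcal A$ is a two-sided ideal. More precisely, there is a central idempotent $z\in\mathcal A^{**}$ with $J^{\perp\perp}=z\mathcal A^{**}$ and $\mathcal A^{**}=z\mathcal A^{**}\oplus_\infty(1-z)\mathcal A^{**}$.*

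**Theorem C.** *Let $X$ be a closed subspace of $L_p$ with $2\le p<\infty$, or a quotient of $L_p$ with $1<p\le2$. Then every nontrivial $M$-ideal of $\mathcal L(X)$ equals $\mathcal K(X)$.*

Thus Questions 1 and 2 are settled. Question 3 is not settled here for general subspaces of $L_p$ with $1<p<2$.

The main new ingredient is the functional constructed in Section 2. We turn it into a norm through the entropy function of a lattice, a device used by Kalton [K] and by Odell and Schlumprecht [OS].

## 2. An oscillating entropy functional

Logarithms are to base 2. The symbols $H$ and $I$ denote Shannon entropy and mutual information. Let $\mathcal P$ be the set of finitely supported probability vectors on $\mathbb N$.

**Theorem 2.1.** *There are $\Psi:\mathcal P\to\mathbb R$ and $A>0$ with the following properties.*

*(a) For every finite convex combination $f=\sum_b\lambda_bf_b$ in $\mathcal P$,*
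$$\Big|\Psi(f)-\sum\lambda_b\Psi(f_b)\Big|\le A\Big(1+H(f)-\sum\lambda_bH(f_b)\Big).$$

*(b) If $f_1,f_2,\ldots\in\mathcal P$ have successive supports, then the numbers*
$$\Delta(F)=\Psi\Big(\frac1{|F|}\sum_{n\in F}f_n\Big)-\frac1{|F|}\sum_{n\in F}\Psi(f_n),\qquad \emptyset\ne F\subset\mathbb N\text{ finite},$$
*are unbounded both above and below.*

The idea is to give each point a colour and pass from fine scales to coarse ones. At stage $j$ we either pay for the information the colour carries about position in the $j$-th range of scales, or pay to erase the colour. The functional $\Psi$ is an alternating sum of these costs with increasing weights. Averaging moves cost from earlier stages into a single later one.

### 2.1. Parameters and two estimates

Fix a sufficiently large integer $T_0$. For $j\ge1$ put
$$\tau_j=T_{j-1}^{16},\quad R_j=\tau_j^2,\quad S_j=R_j^4,\quad\sigma_j=3S_j,\quad T_j=\sigma_j^4.$$
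In this section the constants in $O(\cdot)$ are absolute. In particular, they do not depend on $T_0$.

**Lemma 2.2.** *Let $C,C',Z,V$ be finitely valued random variables. If $Z$ takes at most $2^m$ values and $\mathbb P(C\ne C')\le\pi$, then*
$$|I(C;Z|V)-I(C';Z|V)|\le m\pi+4\sqrt\pi.$$

*Proof.* Let $E$ be the indicator of $\{C\ne C'\}$. By the chain rule, conditioning also on $E$ changes each information by at most $H(E)\le2\sqrt\pi$. After this conditioning, the two differ by at most $m\pi$. ∎

A *profile* is a nondecreasing function $D$ on $\{0,1,2,\ldots\}$ with increments at most 1. Put
$$\Lambda_j(D)=\frac1{T_j}\sum_{T_j\le t<2T_j}D(t)-\frac1{S_j}\sum_{S_j\le s<2S_j}D(s).$$

**Lemma 2.3.** *If $L\in\{S_j,T_j\}$ and $0\le R\le L^{1/4}$ is an integer, then*
$$\frac1L\sum_{L\le s<2L}\big(D(s+R)-D(s-R)\big)\le\frac{4(1+\Lambda_j(D))}{R_j}.$$

*Proof.* Write $\Lambda_j(D)=\sum_u\psi(u)(D(u+1)-D(u))$. The weight $\psi$ rises linearly from 0 to 1 across $[S_j,2S_j)$ and falls linearly to 0 across $[T_j,2T_j)$.

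The left side is at most $2R/L$ times the sum of the increments with $L-R\le u<2L+R$. All but at most $2\sqrt L$ of these $u$ have $\psi(u)\ge L^{-1/2}$. So that sum is at most $2\sqrt L+\sqrt L\,\Lambda_j(D)$. Finally, $RL^{-1/2}\le1/R_j$. ∎

### 2.2. Definition of $\Psi$

Let $U,\xi_0,\xi_1,\ldots$ be independent and uniform on $[0,1)$. Let $W_s$ consist of the first $s$ binary digits of $U$. For finitely valued $C$, the function $s\mapsto I(C;W_s)$ is a profile. Let $J_j(C)$ be the value of $\Lambda_j$ at this profile. Thus $J_j(C)$ is the average of $I(C;W_t|W_s)$ over $S_j\le s<2S_j$ and $T_j\le t<2T_j$.

Fix $f\in\mathcal P$ and $k\ge1$. Let $q_f:[0,1)\to\mathbb N$ be nondecreasing with distribution $f$. The *colours* are the elements of $\mathbb N$ and new symbols $*_1,*_2,\ldots$. Starting with $C_k=q_f(U)$, we define random colours $C_{k-1},\ldots,C_0$.

At stage $j$, a *rule* is a $[0,1]$-valued measurable function $r$ of $U,\xi_0,\xi_{j+1},\ldots,\xi_k$. Write $C^r=*_j$ if $\xi_j<r$, and $C^r=C$ otherwise. Consider the cost
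$$F_j(r)=\tau_j\mathbb Er^2+J_j(C_j^r).$$
The second term depends only on $\mathbb E[r|W_{2T_j},C_j]$. It is convex in $r$, because
$$I(C;W_t|W_s)=t-s-H(W_t|W_s,C)$$
and conditional entropy is concave in the joint law. Hence $F_j$ has a unique minimizer $r_j$, and $r_j$ is a function of $(W_{2T_j},C_j)$. Put
$$G_j=F_j(r_j),\qquad C_{j-1}=C_j^{r_j}.$$
Strong convexity gives
$$F_j(r)\ge G_j+\tau_j\mathbb E(r-r_j)^2.\tag{1}$$
Testing $r=1$ and using Cauchy–Schwarz, we also get
$$0\le G_j\le\tau_j,\qquad m_j:=\mathbb P(C_{j-1}=*_j)=\mathbb Er_j\le(G_j/\tau_j)^{1/2}.\tag{2}$$

**Lemma 2.4.** *For $j\le k$ we have $\sum_{i\le j}G_i\le I(C_j;W_{2T_j})+1$. In particular, $\sum_{i\le k}G_i\le H(f)+1$.*

*Proof.* Put $V_j=I(C_j;W_{2T_j})$ and $M=T_{j-1}$. By (1) with $r=0$ and Lemma 2.2,
$$G_j+M^{16}m_j^2\le J_j(C_j)\le V_j-I(C_j;W_{2M})\le V_j-V_{j-1}+6M\sqrt{m_j}.$$
Treating $\sqrt{m_j}\le M^{-3}$ and $\sqrt{m_j}>M^{-3}$ separately gives $G_j\le V_j-V_{j-1}+6M^{-2}$. Now sum. ∎

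Write $G_j^k(f)$ and $C_j^k(f)$ when the dependence matters. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, put $a_j=1-2^{-j}$, and define
$$\Psi^k(f)=\sum_{j\le k}(-1)^ja_jG_j^k(f),\qquad\Psi(f)=\lim_{k,\mathcal U}\Psi^k(f).$$
The limit exists by Lemma 2.4.

### 2.3. Mixtures: proof of (a)

Fix $k$ and $f=\sum\lambda_bf_b$ with all $\lambda_b>0$. Put $\rho_b=(f_b/f)\circ q_f$. Use $\xi_0$ to define an index $B$ with $\mathbb P(B=b|U)=\lambda_b\rho_b(U)$. Then
$$d:=I(B;U)=\mathbb E\log\rho_B(U)=H(f)-\sum\lambda_bH(f_b).$$
Let $U'=\int_0^U\rho_B$. Given $B=b$, the variable $U'$ is uniform and $q_{f_b}(U')=q_f(U)$ almost surely.

Unprimed symbols will refer to the construction for $f$. Run the construction also for $f_B$, using $U'$ and the same $\xi_1,\ldots,\xi_k$. Call the resulting objects $W'_s$, $C'_j$ and $r'_j$, and put
$$G'_j=\sum\lambda_bG_j^k(f_b),\qquad\pi_j=\mathbb P(C_j\ne C'_j).$$
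Then $\pi_k=0$ and $\pi_{j-1}\le\pi_j+\mathbb E|r_j-r'_j|$.

Let $J^B_j(C)$ and $J'_j(C)$ be the values of $\Lambda_j$ at the profiles $I(C;W_s|B)$ and $I(C;W'_s|B)$. The argument for (1), applied conditionally on $B$, gives
$$F'_j(r):=\tau_j\mathbb Er^2+J'_j\big((C'_j)^r\big)\ge G'_j+\tau_j\mathbb E(r-r'_j)^2,\tag{3}$$
with equality at $r=r'_j$.

Let $\gamma_j=\alpha_j+\beta_j+\eta_j$, where
$$\begin{aligned}
\alpha_j&=H(B|W_{S_j},C_{j-1})-H(B|W_{2T_j},C_{j-1}),\\
\beta_j&=H(B|W_{S_j})-H(B|W_{2T_j}),\\
\eta_j&=\max_{s\le2T_j}\big[H(W'_s|W_{s+R_j},B)+H(W_s|W'_{s+R_j},B)\big].
\end{aligned}$$

**Lemma 2.5.** $\sum_{j\le k}\gamma_j=O(1+d)$.

*Proof.* The pair $(W_{2T_{j-1}},C_{j-2})$ is a function of $(W_{S_j},C_{j-1})$ and the independent variable $\xi_{j-1}$. By data processing, the $\alpha_j$ are therefore lengths of nonoverlapping subintervals of $[H(B|U),H(B)]$. So $\sum\alpha_j\le d$. Likewise $\sum\beta_j\le d$.

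To bound $\eta_j$, condition on $B=b$ and write $R=R_j$. All the variables $W_s,W'_s$ then define interval partitions of the range of $U$. If a conditioning cell contains $c$ cut points of the other partition, the conditional entropy on that cell is at most $\log(1+c)\le c$. There are fewer than $2^s$ cut points. Hence the cells of probability at most $2^{-s-R/2}$ contribute at most $2^{-R/2}$ in total. Every cell of $W'_{s+R}$ is of this kind.

A cell of $W_{s+R}$ has probability $2^{-s-R}\rho$, where $\rho$ is the mean of $\rho_b$ on it. If $\rho>2^{R/2}$, it meets at most $\min(2^s,2+2^{-R}\rho)\le\min(2^s,\rho)$ cells of $W'_s$. Let $\rho_b^*$ be the dyadic maximal function of $\rho_b$, and let $K=\log\rho_B^*(U)\ge0$. We obtain
$$\eta_j\le2\cdot2^{-R_j/2}+\mathbb E\big[\min(2T_j,K)\,1_{\{K>R_j/2\}}\big].$$
Since $\sum_{i<j}2T_i\le R_j/2$, this gives $\sum\eta_j\le1+2\mathbb EK$. Finally,
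$$\mathbb EK=d+\mathbb E\log\frac{\rho_B^*(U)}{\rho_B(U)}\le d+\sum_b\lambda_b\|\rho_b^*\|_1=O(1+d)$$
by Doob's $L\log L$ inequality. ∎

**Lemma 2.6.** *For $1\le j\le k$,*
$$\pi_j\le T_j^{-6}(1+d),\qquad|G_j-G'_j|=O\big(\gamma_j+\tau_j^{-1}+T_j^{-2}(1+d)\big).$$

*Proof.* The chain rule gives
$$I(C;W_t|W_s,B)-I(C;W_t|W_s)=I(B;W_t|W_s,C)-I(B;W_t|W_s).$$
Consequently
$$J_j(C)\le J_j^B(C)+\beta_j\ \text{ for all }C,\qquad J_j^B(C_{j-1})\le J_j(C_{j-1})+\alpha_j.\tag{4}$$

For $s\le2T_j$ we have $I(C;W'_s|B)\le I(C;W_{s+R_j}|B)+\eta_j$, and the same holds with $W$ and $W'$ interchanged. Lemma 2.3 therefore gives
$$J'_j(C)\le J^B_j(C)+8\big(1+J^B_j(C)\big)/R_j+2\eta_j,\tag{5}$$
and also (5) with $J'_j$ and $J_j^B$ interchanged.

For any rule $r$, replacing $C_j^r$ by $(C'_j)^r$ changes $J_j$ and $J'_j$ by at most $6T_j\sqrt{\pi_j}$, by Lemma 2.2.

Put $\varepsilon_j=\gamma_j+\tau_j^{-1}+T_j\sqrt{\pi_j}$. Since $G_j,G'_j\le\tau_j$ and $R_j=\tau_j^2$, these three estimates yield
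$$G'_j\le F'_j(r_j)\le G_j+O(\varepsilon_j),$$
$$G_j+\tau_j\mathbb E(r_j-r'_j)^2\le F_j(r'_j)\le G'_j+O(\varepsilon_j).$$
Thus $|G_j-G'_j|$ and $\tau_j\mathbb E(r_j-r'_j)^2$ are both $O(\varepsilon_j)$.

It remains to bound $\pi_j$, which we do by downward induction from $\pi_k=0$. If the bound holds for all $l\ge j$, then $\varepsilon_l=O(1+d)$ for these $l$. Hence
$$\pi_{j-1}\le\sum_{l\ge j}\mathbb E|r_l-r'_l|=O\big(T_{j-1}^{-8}(1+d)\big).$$
This is at most $T_{j-1}^{-6}(1+d)$ if $T_0$ is large enough. ∎

Sum over $j$, use Lemma 2.5, and let $k\to\infty$ along $\mathcal U$. This proves (a).

### 2.4. Oscillation: proof of (b)

Let $(f_n)$ have successive supports. Let $\Gamma_{j,n}=\lim_{k,\mathcal U}G_j^k(f_n)$, and let $\mu_{j,n}$ be the limit along $\mathcal U$ of the laws of $C_j^k(f_n)$. By (2) and Lemma 2.4, the colour $*_l$ has probability at most $((H(f_n)+1)/\tau_l)^{1/2}$. So these laws converge in total variation, and $\mu_{j,n}$ is a probability measure.

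Pass to a subsequence such that, for every $j$, we have $\Gamma_{j,n}\to\Gamma_j$ and $\mu_{j,n}\to\mu_j$ pointwise. Let $e_j=1-\|\mu_j\|_1$ be the mass that escapes. The measure $\mu_j$ is carried by $\{*_l:l>j\}$, so (2) gives
$$1-e_j\le\sum_{l>j}(\Gamma_l/\tau_l)^{1/2}.\tag{6}$$

Fix a large $j$, and write $M=T_{j-1}$, $S=S_j$, $\sigma=\sigma_j$ and $e=e_{j-1}$. By a gliding hump argument, choose a set $F$ of $2^\sigma$ indices with the following properties for all $n\in F$.

- $\Gamma_{i,n}>\Gamma_i-1/j$ for all $i<j$.
- $\|\mu_{j-1,n}-(\mu+\nu_n)\|_1<M^{-7}$, where $\mu$ and the $\nu_n$ are nonnegative measures with pairwise disjoint finite supports, $\mu$ has mass $1-e$, and each $\nu_n$ has mass $e$.

Choose $k>j$ so that these strict inequalities also hold for the costs and laws at level $k$, and so that replacing $\Psi$ by $\Psi^k$ changes $\Delta(F)$ by at most 1.

Apply Section 2.3 to the uniform average of the $f_n$, $n\in F$. The supports are successive, so we may identify
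$$B=W_\sigma,\qquad W_{\sigma+s}=(B,W'_s),\qquad d=\sigma.$$
In particular, $\gamma_l=0$ for $l>j$. Lemma 2.6 gives $\pi_j\le T_j^{-5}$ and
$$(-1)^j\Delta(F)\ge a_j(G_j-G'_j)-\sum_{i<j}a_i|G_i-G'_i|-O(1).\tag{7}$$

Put $C=C_{j-1}$ and $D(s)=I(C;W'_s|B)$. For $t\ge\sigma$ and $s\le2S$,
$$I(C;W_t)=I(C;B)+D(t-\sigma),\qquad I(C;W_s)\le I(C;B)-I(C;B|W_{2S}).$$
Also $D(s)\ge D(2M)$ for $s\ge S$. Lemma 2.3, with $L=T_j$ and $R=\sigma$, now gives
$$J_j(C)\ge J'_j(C)-4\big(1+J'_j(C)\big)/R_j+D(2M)+I(C;B|W_{2S}).$$
Since $J_j(C)\le\tau_j$, this forces $J'_j(C)=O(\tau_j)$, so the subtracted term is $O(1)$. Replacing $J'_j(C)$ by $J'_j((C'_j)^{r_j})$ also costs $O(1)$. Add $\tau_j\mathbb Er_j^2$ and use (3) to get
$$G_j-G'_j\ge\tau_j\mathbb E(r_j-r'_j)^2+I(C;W'_{2M}|B)+I(C;B|W_{2S})-O(1).\tag{8}$$

*Case 1: $G_j-G'_j\ge M$.* Since $|G_i-G'_i|\le\tau_i$, (7) gives $(-1)^j\Delta(F)\ge M/4$.

*Case 2: $G_j-G'_j<M$.* Each of the three nonnegative terms in (8) is then at most $2M$. The bound on the first gives
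$$\pi_{j-1}\le\pi_j+(2M^{-15})^{1/2}\le M^{-7}.$$
On an enlarged probability space there is therefore a variable $C''$ that has law $\mu+\nu_n$ given $B=n$ and satisfies $\mathbb P(C''\ne C)\le2M^{-7}$.

With probability $e$ the value of $C''$ determines $B$, and otherwise it leaves $B$ uniform. Hence $I(C'';W_s)=es$ for $s\le\sigma$. Apply Lemma 2.2 to the last $S$ digits of $B$ and use the bound on the third term of (8):
$$eS\le2M+2M^{-7}S+O(1).$$
Since $S=M^{128}$, we get $e\le3M^{-7}$. Lemma 2.2 then gives $I(C;W_{2M})=O(1)$. By Lemma 2.4, $\sum_{i<j}G_i=O(1)$.

Next use the middle term of (8), Lemma 2.2, and Lemma 2.4 for each $f_n$:
$$G_j-G'_j\ge I(C'_{j-1};W'_{2M}|B)-O(1)\ge\sum_{i<j}G'_i-O(1).$$
Insert these estimates in (7), noting that $a_j-a_i\ge2^{-i-1}$. We conclude that in Case 2
$$e_{j-1}\le\tfrac12\quad\text{and}\quad(-1)^j\Delta(F)\ge\sum_{i<j}2^{-i-1}\Gamma_i-O(1).\tag{9}$$

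Suppose $\Delta$ is bounded above. Then Case 2 occurs for all large even $j$. By (9), $\sum2^{-i}\Gamma_i<\infty$, so (6) gives $e_j\to1$. This contradicts the first part of (9). If $\Delta$ is bounded below, use odd $j$ instead. This proves Theorem 2.1. ∎

## 3. Proof of Theorem A

We first work over the reals. For $h\in\mathcal P$ and $x\ge0$, write $h[x]=\sum_ih(i)\log x(i)$, with $0\log0=0$. For finitely supported $x\ge0$, the Gibbs variational formula says
$$\log\sum_ix(i)=\max_{h\in\mathcal P}\big(h[x]+H(h)\big).$$
For a 1-unconditional norm $\|\cdot\|_Z$ on $c_{00}$, put
$$\Phi_Z(f)=\sup\{f[x]:x\ge0,\ \|x\|_Z\le1\}.$$
The Gibbs formula gives $\Phi_{\ell_s}=-H/s$. It also gives
$$\Phi_Z(f)\le-H(f)-f[y]\qquad(y\ge0,\ \|y\|_{Z^*}\le1).\tag{10}$$

**The space.** Put $\Theta=H/2+\Psi/(2A)$. By Theorem 2.1(a), both $\Theta$ and $H-\Theta$ lie within $1/2$ of their concave envelopes.

Fix $f\in\mathcal P$. It is in the relative interior of the simplex of probability vectors on $\operatorname{supp}f$. So both envelopes have supporting affine functions at $f$ on this simplex. Write them as $h\mapsto-h[x_f]$ and $h\mapsto-h[y_f]$, where $x_f,y_f\ge0$ have the same support as $f$. Then, for all $h\in\mathcal P$,
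$$h[x_f]\le-\Theta(h),\qquad h[y_f]\le\Theta(h)-H(h),$$
and at $h=f$ both hold with equality up to $1/2$.

The Gibbs formula shows that $\langle x_f,y_g\rangle\le1$ for all $f,g\in\mathcal P$. Define
$$\|x\|_Z=\sup_{g\in\mathcal P}\langle|x|,y_g\rangle.$$
This is finite on $c_{00}$ because $y_g(i)\le2^{\Theta(\delta_i)}$, and it is a 1-unconditional norm. Testing with $x_f$, and using (10) with $y_f$, gives $|\Phi_Z+\Theta|\le1/2$.

Choose $0<\theta<1$ and $1<s<\infty$ with $\theta/2+(1-\theta)/s=1/p$. Let $Y$ be the completion of $c_{00}$ in the Calderón product norm
$$\|x\|_Y=\inf\big\{\|u\|_Z^\theta\|v\|_s^{1-\theta}:|x|=u^\theta v^{1-\theta},\ u,v\ge0\big\}.$$
With $c=\theta/(2A)$, we have
$$\Phi_Y=\theta\Phi_Z+(1-\theta)\Phi_{\ell_s}=-H/p-c\Psi+O(1).\tag{11}$$

By Hölder's inequality, $Y$ is $r$-convex for some $r>1$. The dual norm is that of $(Z^*)^\theta\ell_{s'}^{1-\theta}$ [L], and has the same property. So $Y$ has nontrivial convexity and concavity. By [LT, Theorem 1.f.1], it has an equivalent norm that is uniformly convex and uniformly smooth. We pass to that norm after proving compactness.

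**Compactness.** Suppose some operator $\ell_p\to Y$ is not compact. A gliding hump argument gives a normalized block sequence $x_n\ge0$ in $Y$ with
$$\Big\|\sum_{n\in F}x_n\Big\|\le K|F|^{1/p}\qquad\text{for all finite }F.$$
Choose norming functionals $y_n\ge0$ supported in $\operatorname{supp}x_n$, and put $f_n=x_ny_n\in\mathcal P$. By (10),
$$\Phi_Y(f_n)=f_n[x_n]=-H(f_n)-f_n[y_n].$$
Let $f$ be the average of the $f_n$ over a set $F$ of size $N$. Then $H(f)$ exceeds the average of the $H(f_n)$ by $\log N$. So (11) gives
$$\Phi_Y(f)-\frac1N\sum_{n\in F}\Phi_Y(f_n)+\frac1p\log N=-c\Delta(F)+O(1).\tag{12}$$
Testing with $K^{-1}N^{-1/p}\sum_Fx_n$ shows that the left side is at least $-\log K$. Thus $\Delta$ is bounded above, contrary to Theorem 2.1(b).

Suppose instead that some operator $Y\to\ell_p$ is not compact. Its adjoint gives a normalized block sequence $y_n\ge0$ in $Y^*$ with $\|\sum_Fy_n\|\le K|F|^{1/p'}$. Choose norming vectors $x_n\ge0$ supported in $\operatorname{supp}y_n$, and define $f_n$ as before. Apply (10) to $K^{-1}N^{-1/p'}\sum_Fy_n$. It shows that the left side of (12) is at most $\log K$. Thus $\Delta$ is bounded below, again a contradiction.

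For complex scalars, take $Y\oplus iY$ with the norm $\big(\int_0^{2\pi}\|x\cos t+y\sin t\|^2dt\big)^{1/2}$. As a real subspace of $L_2(Y)$, it is uniformly convex and uniformly smooth. Both compactness properties persist.

**The $M$-ideal.** Let $Q$ be the projection of $X=Y\oplus_p\ell_p$ onto $\ell_p$, and put
$$J=\{S\in\mathcal L(X):QSQ\text{ is compact}\}.$$
This closed subspace contains $\mathcal K(X)$ and $\mathrm{Id}-Q$, but not $Q$.

Let $P_n$ project onto the sum of $Y$ and the first $n$ coordinates of $\ell_p$. If $S\in J$, then $QS$ and $SQ$ are compact, by the two properties of $Y$. Hence $\|S-P_nSP_n\|\to0$.

For a contraction $T$, put $T_n=(\mathrm{Id}-P_n)T(\mathrm{Id}-P_n)$. Then $T-T_n\in J$. Since $X=P_nX\oplus_p\ker P_n$, every contraction $S\in J$ satisfies
$$\limsup_n\|T+S-(T-T_n)\|=\limsup_n\|P_nSP_n+T_n\|\le1.$$
Thus, given contractions $T\in\mathcal L(X)$ and $S_1,S_2,S_3\in J$ and $\varepsilon>0$, some $R\in J$ satisfies $\|T+S_i-R\|\le1+\varepsilon$ for $i=1,2,3$. This three-ball property characterizes $M$-ideals [HWW, Theorem I.2.2]. ∎

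## 4. Proof of Theorem B

A complex $M$-ideal is also a real one, so we use real scalars. Taking adjoints reduces the uniformly smooth case to the uniformly convex case.

We first represent $\mathcal A^{**}$, following Daws [D]. The functionals $a\mapsto\sum_nx_n^*(ax_n)$, with $(x_n)$ and $(x_n^*)$ in the unit balls of $\ell_2(X)$ and $\ell_2(X^*)$, form an absolutely convex norming set. They are therefore weak\* dense in the unit ball of $\mathcal A^*$.

It follows that a suitable $\ell_2$-sum $E$ of ultrapowers of $\ell_2(X)$ carries a unital contractive representation $\pi$ of $\mathcal A$ with this property: every functional of norm at most 1 has the form $\langle\pi(\cdot)x,y\rangle$ with $\|x\|,\|y\|\le1$. The space $E$ is uniformly convex, hence reflexive. The weak\*-continuous extension of $\pi$ is then an isometric unital homomorphism $\mathcal A^{**}\to\mathcal L(E)$, for either Arens product.

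So we may regard $\mathcal B=\mathcal A^{**}$ as a subalgebra of $\mathcal L(E)$. Write $\mathcal B=M\oplus_\infty N$ with $M=J^{\perp\perp}$, and accordingly $1=z+w$.

**$z$ is idempotent.** A *state* is a functional $\varphi$ on $\mathcal B$ with $\|\varphi\|=\varphi(1)=1$. We use two standard facts [BD].

- Every state is in the weak\*-closed convex hull of the functionals $a\mapsto x^*(ax)$ with $\|x\|=\|x^*\|=x^*(x)=1$.
- If all states vanish at $a$, then $e^{ta}$ is an isometry for every real $t$.

Let $c\in\mathcal B$ be a contraction and let $\varepsilon>0$. For $x,x^*$ as above, uniform convexity gives $\|x-cx\|\le\varepsilon+K_\varepsilon x^*(x-cx)$. Hence every state satisfies
$$|\varphi(a(1-c))|\le\|a\|\big(\varepsilon+K_\varepsilon\varphi(1-c)\big).$$
In particular, if $\varphi(c)=1$, then $\varphi$ vanishes on $\mathcal B(1-c)$. A related fact appears in [BP].

Split any state as $\varphi_1+\varphi_2$, where $\varphi_1|_N=0$ and $\varphi_2|_M=0$. Then
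$$\|\varphi_1\|+\|\varphi_2\|=1=\varphi_1(z)+\varphi_2(w).$$
So $\varphi_1(1)=\varphi_1(z)=\|\varphi_1\|$, and $\varphi_1$ vanishes on $\mathcal Bw$. Similarly, $\varphi_2$ vanishes on $\mathcal Bz$.

Thus all states vanish at $n=zw=wz$ and at $n^2$. The isometry $e^{n^2/2}$ is the standard Gaussian average of the isometries $e^{tn}$. Strict convexity forces $e^{tn}x$ to be independent of $t$ for every $x$. Hence $n=0$, that is, $z^2=z$.

**$z$ is central.** Let $b\in N$ with $\|b\|\le1$. Then $\|z\pm b\|\le1$, so $\|x\pm bx\|\le\|x\|$ for $x\in zE$. Strict convexity gives $bz=0$. Similarly $Mw=0$. Therefore $M=\mathcal Bz$ and $N=\mathcal Bw$.

Suppose $b=zbw$ has norm 1, and note that $b\in N$. Choose $y\in wE$ with $\|y\|\le1$ such that $x=by$ has norm close to 1. Then $(z\pm b)(x\pm y)=2x$. So both $\|x+y\|$ and $\|x-y\|$ are close to 2, contrary to uniform convexity.

Hence $z\mathcal Bw=0$, and by symmetry $w\mathcal Bz=0$. Thus $z$ is central, and $J=\mathcal A\cap z\mathcal B$ is a two-sided ideal. ∎

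## 5. Proof of Theorem C

By duality it suffices to treat subspaces. If $X$ is isomorphic to a separable Hilbert space, then $\mathcal L(X)$ has no nontrivial closed ideal other than $\mathcal K(X)$, and Theorem B applies. So let $p>2$, put $q=p/2$, and assume that $X\subset L_p$ is not isomorphic to a Hilbert space.

### 5.1. An overlap lemma

We use the following martingale inequalities [B].

- For $1<r<\infty$, $\|\sum d_k\|_r\asymp\|(\sum|d_k|^2)^{1/2}\|_r$. In $L_p$ this gives a lower $\ell_p$-estimate and an upper $\ell_2$-estimate for martingale differences.
- $\|\sum d_k\|_p\le C_p\big(\|\sum\mathbb E_{k-1}|d_k|^2\|_q^{1/2}+(\sum\|d_k\|_p^p)^{1/p}\big)$.

The next proof combines weak limits of squares, as in [HOS], with Johnson's blocking technique [J].

**Lemma 5.1.** *There are operators $T:X\to\ell_p$ and $V:\ell_2\to X$ such that, with $v_m=Ve_m$, every weakly null net $(w_i)$ of unit vectors in $X$ with $Tw_i\to0$ satisfies*
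$$\liminf_i\ \sup_m\int|w_i|^{p-2}|v_m|^2>0.$$

*Proof.* Let $\mathcal C\subset L_q$ consist of the weak limits of sequences $(|x_n|^2)$, where $(x_n)$ is weakly null in the unit ball $B_X$. Let $\mathcal D$ be the convex cone generated by $\mathcal C$.

*Construction of $V$.* Let $g=\sum_{k\le K}c_kg_k\in\mathcal D$ have norm 1, with $c_k\ge0$ and $g_k\in\mathcal C$. By splitting terms we may assume $\sum c_k^q\le1$. Fix a dyadic conditional expectation $E$.

Choose successively dyadic expectations $E\le E^0\le E^1\le\cdots$ and vectors $x_k\in\sqrt{c_k}B_X$. Take $E^0$ fine enough to approximate all the $g_k$. By the definition of $\mathcal C$, we can arrange that $x_k$ is arbitrarily close to $(E^k-E^{k-1})x_k$ and that $E^{k-1}|x_k|^2$ is arbitrarily close to $c_kg_k$.

Put $v=\sum x_k\in X$. The second martingale inequality bounds $\|v\|$ by a constant depending only on $p$. Also $Ev$ and, by orthogonality, $E(|v|^2-g)$ are arbitrarily small.

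Apply this along a countable dense subset of the unit sphere of $\mathcal D$, repeating each element infinitely often. We obtain a bounded sequence $(v_m)$ in $X$ that is a summable perturbation of a martingale difference sequence. Each element of the dense set is a weak limit of a subsequence of $(|v_m|^2)$. Thus $Ve_m=v_m$ defines a bounded operator, and
$$\int\phi g\le\|g\|_q\sup_m\int\phi|v_m|^2\qquad(g\in\mathcal D,\ 0\le\phi\in L_{q'}).\tag{13}$$
If $\mathcal D=\{0\}$, take $V=0$.

*Construction of $T$.* Choose strictly increasing dyadic expectations $E_t$ and finite sets $\mathcal G_t\subset\mathcal C$ such that:

- (i) if $x\in B_X$ and $E_{t+1}x=0$, then $\|E_t(|x|^2-g)\|_q\le2^{-t}$ for some $g\in\mathcal G_t$;
- (ii) $\|g-E_{t+1}g\|_q\le2^{-t}$ for all $g\in\mathcal G_t$.

To do so, let $E_t\mathcal G_t$ be a $2^{-t-1}$-net in $E_t\mathcal C$. By weak compactness, every sufficiently fine $E_{t+1}$ works.

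Next choose $N_1<N_2<\cdots$ so that, for all $w\in B_X$ and all $k$, there are $t_k\in[N_k,N_{k+1})$ and $y_k\in X$ with
$$\|y_k-E_{t_k}w\|\le2^{-k},\qquad E_{t_k+1}y_k=E_{t_k+1}w.\tag{14}$$
If no $N_{k+1}$ worked, a sequence of counterexamples $w_N$ would converge weakly to some $w\in X$. Choose $t\ge N_k$ with $\|w-E_tw\|<2^{-k}$. Since $E_{t+1}X$ is finite-dimensional, $E_{t+1}(w_N-w)=E_{t+1}u_N$ with $u_N\in X$ and $u_N\to0$. Then $t$ and $w+u_N$ satisfy (14) for $w_N$ when $N$ is large, a contradiction.

Define $Tw=((E_{N_{k+1}}-E_{N_k})w)_k$. This is a bounded operator into an $\ell_p$-sum of finite-dimensional $\ell_p$-spaces, that is, into $\ell_p$.

*The estimate.* Write $w=w_i$, and let $o(1)$ refer to the net. Since $w\to0$ weakly, we can choose $k_0\to\infty$ and $k_1>k_0$ such that $\|w-\sum d_k\|=o(1)$, where
$$d_k=(E_{t_k}-E_{t_{k-1}})w,\qquad k_0<k\le k_1.$$
Since $Tw\to0$, we have $\sum\|d_k\|^p=o(1)$.

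The vectors $x_k=y_k-y_{k-1}\in X$ satisfy $E_{t_{k-1}+1}x_k=0$ and $\sum\|x_k-d_k\|=o(1)$. Use (i) to choose corresponding $g_k\in\|x_k\|^2\mathcal G_{t_{k-1}}$. Put
$$g=\sum g_k\in\mathcal D,\qquad S^2=\sum|d_k|^2,\qquad a_k=(E_{t_k}-E_{t_{k-1}})(|d_k|^2-g_k).$$
Then $\|S\|_p\asymp1$ and $\sum\|a_k\|_q^q=o(1)$. By (i) and (ii), $\sum\|a_k-(|d_k|^2-g_k)\|_q=o(1)$. The square function inequality in $L_q$ gives
$$\|S^2-g\|_q\le C\big\|\max_k|a_k|\big\|_q^{1/2}\Big\|\sum|a_k|\Big\|_q^{1/2}+o(1)\le o(1)\big(1+\|S^2-g\|_q\big)^{1/2}.$$
Hence $\|S^2-g\|_q=o(1)$.

Let $M_k=\sum_{l\le k}d_l$ and $S_k^2=\sum_{l\le k}|d_l|^2$. Conditional orthogonality gives
$$\int|M_k|^2S_k^{p-2}\ge\int|M_k|^2S_{k-1}^{p-2}=\int\big(|M_{k-1}|^2+|d_k|^2\big)S_{k-1}^{p-2}.$$
Summing and comparing with an integral, we get
$$\int|M_{k_1}|^2S^{p-2}\ge\int\sum|d_k|^2S_{k-1}^{p-2}\ge\frac1q\int\big(S^2-\max_k|d_k|^2\big)_+^q.$$
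So $\int|w|^2S^{p-2}$ is eventually bounded away from zero. The function $a\mapsto\int|w|^aS^{p-a}$ is log-convex and uniformly bounded on $[0,p]$. Therefore $\int|w|^{p-2}S^2$, and with it $\int|w|^{p-2}g$, is also eventually bounded away from zero. Now apply (13). ∎

### 5.2. Conclusion

Suppose $J\ne\mathcal K(X)$ is a nontrivial $M$-ideal of $\mathcal L(X)$, and let $z$ be as in Theorem B. We first derive a version of the "basic inequality" for $M$-ideals (compare [HWW]).

Given a contraction $S\in J$, finitely many $R_l\in J$, and $0<\varepsilon<1$, there is $U\in J$ with
$$\|S+\mathrm{Id}-U\|\le1+\varepsilon,\qquad\|R_l-UR_l\|\le\varepsilon,\qquad\|R_l-R_lU\|\le\varepsilon.\tag{15}$$
To see this, consider the subspace $\mathcal V=\{(U,(UR_l),(R_lU)):U\in J\}$ of a finite power of $\mathcal L(X)$. Use the maximum norm, with weight $2/\varepsilon$ on all coordinates but the first. The point $v=(S+\mathrm{Id},(R_l),(R_l))$ is within 1 of $(z,(R_l),(R_l))\in\mathcal V^{\perp\perp}$. Since $\operatorname{dist}(v,\mathcal V)=\operatorname{dist}(v,\mathcal V^{\perp\perp})$, (15) follows.

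In particular, $J$ has a bounded approximate identity $(U_i)$. As a nonzero ideal, $J$ contains the finite-rank operators. So $U_i\to\mathrm{Id}$ strongly, and $J\supsetneq\mathcal K(X)$.

Since $J$ is proper, $\|\mathrm{Id}-U_i\|\ge1$. Choose unit vectors $w_i\in(\mathrm{Id}-U_i)(2B_X)$. Then $Rw_i\to0$ for all $R\in J$, so in particular $(w_i)$ is weakly null. Applying the operator $S+\mathrm{Id}-U$ from (15) to $w_i+u$ shows that, for $R,S\in J$ with $\|S\|\le1$,
$$\limsup_i\ \sup_{u\in R(B_X)}\big(\|w_i+Su\|-\|w_i+u\|\big)\le0.\tag{16}$$

We use three classical facts about $L_p$ for $p>2$.

- Every seminormalized weakly null sequence has a subsequence that spans a complemented subspace and is equivalent to the unit vector basis of $\ell_2$ or $\ell_p$ [KP]. In either case, some operator $L_p\to\ell_p$ maps it to the unit vector basis.
- A subspace not isomorphic to a Hilbert space contains $\ell_p$ [KP].
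- A subspace not containing $\ell_2$ embeds into $\ell_p$ [JO].

**Step 1: $J$ contains all operators factoring through $\ell_p$.** This step follows [JS]. Fix an embedding $D:\ell_p\to X$. Since $J$ contains a noncompact operator, the first fact gives an operator in $J$ mapping a bounded sequence to $(De_n)$. By (15), some $U\in J$ has $\inf_n\|UDe_n\|>0$. By the first fact again, the identity of $\ell_p$ factors through $U$.

Consequently $Tw_i\to0$ for every operator $T:X\to\ell_p$. So $X$ does not embed into $\ell_p$, and it contains a complemented copy of $\ell_2$. Choose $W:\ell_2\to X$ and $Q:X\to\ell_2$ with $QW=\mathrm{Id}$.

**Step 2: $J$ contains all operators factoring through $\ell_2$.** Let $\iota:\ell_2\to\ell_p$ be the inclusion. Since $D\iota Q\in J$, (15) gives $U\in J$ with $\|\iota-\iota QUW\|<1/2$. Thus $QUW$ is a noncompact operator on $\ell_2$, and the identity of $\ell_2$ factors through $U$.

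Applying this to the inclusion $X\to L_2$, followed by an embedding of $L_2$ into $X$, gives $\|w_i\|_2\to0$.

**Step 3: the contradiction.** Let $(v_m)$ be as in Lemma 5.1. By the subsequence splitting lemma, we may pass to a subsequence and write $We_n=a_n+b_n$. Here $\{|a_n|^p\}$ is uniformly integrable, and the $b_n$ are bounded in $L_p$ and disjointly supported.

Fix $L$, and put $u_m=L^{-1/2}\sum_{(m-1)L<n\le mL}We_n$. Then $u_m=a'_m+b'_m$, where $\{|a'_m|^p\}$ is uniformly integrable and
$$\|a'_m\|\le C,\qquad\|b'_m\|\le CL^{1/p-1/2},$$
with $C$ independent of $L$.

The vectors $Qu_m$ are orthonormal. By Step 2 there is therefore a contraction $S\in J$ with $Su_m=cv_m$, where $c>0$ is independent of $L$. Also $u_m=WQu_m$ and $WQ\in J$.

Fix $t>0$. Since $w_i\to0$ in measure, uniform integrability gives
$$\|w_i\pm ta'_m\|^p=1+t^p\|a'_m\|^p+o(1)$$
uniformly in $m$. So (16) yields
$$\limsup_i\ \sup_m\|w_i\pm ctv_m\|\le(1+C^pt^p)^{1/p}+CtL^{1/p-1/2}.$$
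Let $L\to\infty$. Then integrate the scalar inequality
$$\tfrac12\big(|a+b|^p+|a-b|^p\big)\ge(|a|^2+|b|^2)^{p/2}\ge|a|^p+\tfrac p2|a|^{p-2}|b|^2$$
to obtain
$$\frac p2\,c^2\limsup_i\ \sup_m\int|w_i|^{p-2}|v_m|^2\le C^pt^{p-2}.$$
Letting $t\to0$ contradicts Lemma 5.1. ∎
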